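# Alexandrov's hinge comparison problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** A long-standing question asks whether hinge comparison alone, without the axiom that adjacent angles add up to π, forces a complete geodesic space to have curvature bounded below. It was open even for spaces homeomorphic to the sphere or the plane. We prove that the answer is yes for all surfaces, all locally doubling spaces and all Busemann G-spaces. We also prove that it is no in general: there is a complete, uniquely geodesic space that satisfies hinge comparison for every curvature bound and has no lower curvature bound near any point.

## 1. Introduction

We write $|xy|$ for distance. Geodesics are minimizing, nonconstant and parametrized by arc length. Let $\tilde\angle_\kappa(x;p,q)$ be the angle at $x$ of the triangle with sides $|xp|,|xq|,|pq|$ in the model plane of curvature $\kappa$. For $\kappa>0$ it is defined only when the perimeter is less than $2\pi/\sqrt\kappa$. Put $\tilde\angle=\tilde\angle_0$.

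A complete geodesic space is an *Alexandrov space of curvature $\ge\kappa$*, briefly $\mathrm{Alex}(\kappa)$, if
$$\tilde\angle_\kappa(x;p,q)+\tilde\angle_\kappa(x;q,r)+\tilde\angle_\kappa(x;r,p)\le2\pi \tag{1}$$
whenever the three angles are defined.

A *hinge* is a pair of geodesics $\sigma,\tau$ starting at the same point $x$. Its angle is
$$\angle(\sigma,\tau)=\lim_{s,t\to0+}\tilde\angle(x;\sigma(s),\tau(t)),$$
if this limit exists. We call $\sigma,\tau$ *nested* if one is an initial part of the other. *Hinge comparison* is the following condition.

> $(H_\kappa)$ Every hinge $([xp],[xq])$ has an angle, and this angle is at least $\tilde\angle_\kappa(x;p,q)$ whenever the latter is defined.

### What was known

The classical theorem says that a complete geodesic space is $\mathrm{Alex}(\kappa)$ if and only if it satisfies $(H_\kappa)$ **and** any two adjacent angles add up to $\pi$. See [AKP, 8.14], [BBI, Chapter 4] and [LS].

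**Question.** Is a complete geodesic space satisfying hinge comparison an Alexandrov space?

This is raised by Burago, Burago and Ivanov [BBI, footnote in 4.1.5]. Kapovitch, Lebedeva and Petrunin list it as open in their book of July 2026 [KLP, §1F], and call it "a long-standing open problem possibly dating back to Alexandrov". They also pose it under the extra assumption that the space is homeomorphic to $\mathbb S^2$ or $\mathbb R^2$. We answer both versions.

### New results

**Theorem A.** *Let $X$ be a complete geodesic space satisfying $(H_\kappa)$. Then $X$ is $\mathrm{Alex}(\kappa)$ in each of the following cases.*

**(a)** *Every point has a neighborhood homeomorphic to a subset of $\mathbb R^2$. This includes all surfaces, with or without boundary.*

**(b)** *For every $x$ outside a set of zero one-dimensional Hausdorff measure, the geodesics starting at $x$ form a totally bounded set for the pseudometric $\angle$. This includes all locally doubling spaces.*

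**(c)** *$X$ is locally compact, and every point has a neighborhood $V$ and a number $\rho>0$ such that each geodesic of length $<\rho$ starting in $V$ is an initial part of a geodesic of length $\rho$. This includes all Busemann G-spaces.*

Call a triple of distinct points *straight* if one of its triangle inequalities is an equality.

**Theorem B.** *Let $Y$ be a complete metric space with at least three points and no straight triples, for example three equidistant points. Then $Y$ embeds isometrically in a complete, uniquely geodesic space $X$ with the following properties.*

1. *Every hinge has an angle. It is $0$ if the sides are nested, and $\pi$ otherwise.*
2. *From every point there issue infinitely many geodesics with pairwise angles $\pi$.*

*Consequently $X$ satisfies $(H_\kappa)$ for every $\kappa$, while (1) fails in every nonempty open set for every $\kappa$.*

For any metric $d$, the metric $d+\varepsilon d/(1+d)$ has no straight triples. So *every* metric space embeds with distortion at most $1+\varepsilon$ in a complete geodesic space satisfying hinge comparison.

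### Method

Our proof of Theorem A has a parallel in the self-improvement argument of Lebedeva and Petrunin [LP], which was inspired by work of Berg–Nikolaev and Sato [S]. If $z$ is the midpoint of $[pq]$, consider the *median defect*
$$D(x)=|xp|^2+|xq|^2-2|xz|^2-\tfrac12|pq|^2 .$$
Their argument has two steps.

1. Slide $x$ towards $z$ through points $x_n$ with $|x_nz|=3^{-n}|xz|$. Their four-point hypothesis makes $D(x_n)/|x_nz|$ nondecreasing. A positive defect therefore survives as a *first-order* defect at $z$.
2. A crude estimate, $D(x_n)\le|x_nz|^2$, rules out first-order defects. The sharp inequality $D\le0$ follows.

In our setting, hinge comparison supplies an analogue of the first step, and it does so for a whole interval of base points $z$ at once (Lemma 2). No crude estimate is given for the second step. Instead we play nearby base points against one another, and this proves Theorem A. Lemma 2 also shows what a counterexample must have: a first-order defect at every point of a geodesic segment. Theorem B realizes the largest possible such defect everywhere.

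## 2. Persistence of the defect

Besides textbook analysis, we use the following facts.

**(F1)** [AKP, 8.14] A complete geodesic space is $\mathrm{Alex}(\kappa)$ provided that
$$\tilde\angle_\kappa(z;y,p)+\tilde\angle_\kappa(z;y,q)\le\pi$$
whenever $z$ is an interior point of a geodesic $[pq]$, $y\ne z$, and the model triangle of $y,p,q$ is defined.

**(F2)** [AKP] The difference $\tilde\angle_\kappa(x;p,q)-\tilde\angle(x;p,q)$ tends to $0$ uniformly as $|xp|+|xq|\to0$. Angles of hinges at a point, when they exist, satisfy the triangle inequality.

**(F3)** (Moore [M]) Every family of pairwise disjoint triods in the plane is at most countable. Here a *triod* is a union of three arcs that have a common endpoint and are otherwise disjoint.

In Sections 2 and 3, $X$ is a complete geodesic space satisfying $(H_\kappa)$. The first lemma is standard.

**Lemma 1 (no branching).** *Let $\sigma,\tau$ be geodesics starting at $x$. If $\tau$ contains an interior point of $\sigma$, then they are nested.*

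*Proof.* First suppose they agree on a maximal interval $[0,s_0]$ with $s_0>0$, and both continue beyond $s_0$. Take a small $\varepsilon>0$ and $s\in(s_0,s_0+\varepsilon]$. The hinge with vertex $\sigma(s_0-\varepsilon)$ and endpoints $\sigma(s),\tau(s)$ has angle $0$. By $(H_\kappa)$, $\sigma(s)=\tau(s)$, which contradicts maximality. So geodesics that agree initially are nested.

In general, let $w$ be the given common point. Replace the part of $\sigma$ between $x$ and $w$ by the corresponding part of $\tau$. The result is a geodesic that agrees with $\sigma$ near its far end, and hence equals $\sigma$. Thus $\sigma$ and $\tau$ agree initially. ∎

For a geodesic $\gamma$, let $\gamma_t^\pm(h)=\gamma(t\pm h)$ be its two branches at $\gamma(t)$. We write the median defect as
$$D(y;t,h)=|y\gamma(t-h)|^2+|y\gamma(t+h)|^2-2|y\gamma(t)|^2-2h^2 .$$

**Lemma 2 (persistence).** *Suppose $X$ is not $\mathrm{Alex}(\kappa)$. Then there are*

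- *a geodesic $\gamma:[0,L]\to X$ and a nonempty open interval $J$ with $\bar J\subset(0,L)$,*
- *a nonempty open set $U$ disjoint from $\gamma(J)$, and*
- *numbers $\theta_\pm\in(0,\pi)$ with $\theta_++\theta_->\pi$,*

*such that for every $t\in J$ and every geodesic $\sigma$ from $\gamma(t)$ to a point of $U$,*
$$\angle(\sigma,\gamma_t^\pm)>\theta_\pm . \tag{2}$$
*For each such $\sigma$ there is $r>0$ such that, for all $s,h\in(0,r]$,*
$$\tilde\angle(\gamma(t);\sigma(s),\gamma(t\pm h))\ge\theta_\pm \tag{3}$$
*and therefore*
$$D(\sigma(s);t,h)\ge 2c\,sh,\qquad c:=-\cos\theta_+-\cos\theta_->0. \tag{4}$$

*Proof.* By (F1) there are a geodesic $\gamma:[0,L]\to X$, a time $t_0\in(0,L)$ and a point $y_0\neq\gamma(t_0)$ such that
$$\phi_-(t,y)=\tilde\angle_\kappa(\gamma(t);y,\gamma(0)),\qquad \phi_+(t,y)=\tilde\angle_\kappa(\gamma(t);y,\gamma(L))$$
are defined at $(t_0,y_0)$ and have sum greater than $\pi$ there. Choose $\theta_\pm$ slightly smaller than $\phi_\pm(t_0,y_0)$. By continuity, $\phi_\pm>\theta_\pm$ on a small neighborhood $J\times U$ of $(t_0,y_0)$.

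Now $(H_\kappa)$ gives (2). The definition of angle gives (3), and the law of cosines turns (3) into (4). ∎

We have no control over how $r$ depends on $\sigma$. This is the main difficulty of the problem.

## 3. Proof of Theorem A

Suppose $X$ is not $\mathrm{Alex}(\kappa)$, and fix $\gamma,J,U,\theta_\pm,c$ as in Lemma 2. We are free to shrink $J$.

### 3.1. Case (a): locally planar spaces

Shrink $J$ and choose $\rho>0$ so that the $\rho$-neighborhood of $\gamma(J)$ is homeomorphic to a subset of the plane. Choose three distinct points $y_1,y_2,y_3\in U$. For each $t\in J$ and each $i$, choose a geodesic $\sigma_i^t$ from $\gamma(t)$ to $y_i$.

*For all but at most six values of $t$, no two of $\sigma_1^t,\sigma_2^t,\sigma_3^t$ are nested.* To see this, fix an ordered pair $i\ne j$. Suppose that $y_i$ lies on both $\sigma_j^t$ and $\sigma_j^{t'}$, with $t\neq t'$. Run these two geodesics backwards from $y_j$. Both have $y_i$ as an interior point, so they are nested by Lemma 1.

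After exchanging $t$ and $t'$ if necessary, $\gamma(t)$ lies on $\sigma_j^{t'}$. By Lemma 1 again, $\sigma_j^{t'}$ is nested with one of the branches $\gamma_{t'}^\pm$. This contradicts (2). So each ordered pair $(i,j)$ excludes at most one $t$.

For every remaining $t$, choose $r(t)\in(0,\rho)$ smaller than the lengths of the three geodesics $\sigma_i^t$, and such that (3) holds for each of them when $s,h\le r(t)$. Since $J$ is uncountable, there are $r>0$ and an uncountable set $S$ of these parameters such that $\operatorname{diam}S<r$ and $r(t)\ge r$ on $S$. By Lemma 1, each set
$$T_t=\bigcup_{i=1}^3\sigma_i^t([0,r]),\qquad t\in S,$$
is a triod.

*These triods are pairwise disjoint.* Suppose $t<t'$ lie in $S$ and
$$w=\sigma_i^t(s)=\sigma_j^{t'}(s'),\qquad s,s'\in[0,r].$$
We use (3) with $h=t'-t$. If $s=0$, then $s'>0$ and $\tilde\angle(\gamma(t');w,\gamma(t))=0$, contrary to (3). Similarly $s'\ne0$. Hence (3) applies at both base points and gives
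$$\tilde\angle(\gamma(t);w,\gamma(t'))+\tilde\angle(\gamma(t');w,\gamma(t))\ge\theta_++\theta_->\pi .$$
This is impossible for two angles of one Euclidean triangle.

We have found uncountably many disjoint triods in a planar set, which contradicts (F3). ∎

### 3.2. Case (b): totally bounded directions

Locally doubling spaces satisfy the hypothesis at every point. Indeed, suppose $N$ geodesics from $x$ have pairwise angles greater than $\varepsilon$. For small $r$, their points at distance $r$ from $x$ are pairwise at least $2r\sin(\varepsilon/2)$ apart. The doubling property then bounds $N$.

The next lemma adapts the construction of tangent cones in [BGP]. The proof does not use adjacent angles.

**Lemma 3.** *Suppose the set $\Sigma$ of geodesics starting at $x$ is totally bounded for $\angle$. For each $y\neq x$ choose a geodesic $\sigma_y$ from $x$ to $y$, and choose $\sigma_x\in\Sigma$ arbitrarily. Then*
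$$|yw|^2=|xy|^2+|xw|^2-2|xy||xw|\cos\angle(\sigma_y,\sigma_w)+o(r^2)$$
*as $r\to0$, uniformly for $y,w$ in the closed ball $\bar B(x,r)$.*

*Proof.* Give $[0,1]\times\Sigma$ the cone pseudometric
$$d\big((s,\sigma),(t,\tau)\big)=\sqrt{s^2+t^2-2st\cos\angle(\sigma,\tau)} .$$
Its metric completion $K$ is compact. All error terms below are uniform in the points involved.

Define $\ell_r:\bar B(x,r)\to K$ by $\ell_r(y)=(|xy|/r,\sigma_y)$. By $(H_\kappa)$ and (F2),
$$|yw|/r\le d(\ell_ry,\ell_rw)+o(1). \tag{5}$$
We must prove the reverse inequality.

There are maps $e_r:K\to\bar B(x,r)$ with
$$|e_r(u)\,e_r(v)|/r=d(u,v)+o(1). \tag{6}$$
To construct them, take a finite $\eta$-net of $K$ consisting of pairs $(s_i,\sigma_i)$. Send each $u$ to $\sigma_i(rs_i)$, where $(s_i,\sigma_i)$ is a nearest point of the net. Since angles exist, the error in (6) is at most $3\eta$ for all small $r$. Now let $\eta$ tend to $0$ sufficiently slowly with $r$.

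By (5) and (6), the map $f=\ell_r\circ e_r:K\to K$ decreases distances by at most some $\delta=o(1)$. We show that it is almost an isometry and almost onto.

Fix $\varepsilon>0$. By compactness there is $N$ such that among any $N+1$ points of $K\times K$, two are $\varepsilon$-close in both coordinates. Apply this to the pairs $(f^iu,f^iv)$, $0\le i\le N$. Cancelling the common iterates gives $k\in\{1,\dots,N\}$ with
$$d(u,f^ku)\le\varepsilon+N\delta,\qquad d(v,f^kv)\le\varepsilon+N\delta .$$
Hence $f(K)$ is $(\varepsilon+N\delta)$-dense in $K$, and
$$d(fu,fv)\le d(f^ku,f^kv)+N\delta\le d(u,v)+2\varepsilon+3N\delta .$$
As $\varepsilon$ is arbitrary, $f(K)$ is $o(1)$-dense and $d(fu,fv)=d(u,v)+o(1)$.

Given $y,w\in\bar B(x,r)$, choose $u,v\in K$ with $fu$ and $fv$ within $o(1)$ of $\ell_ry$ and $\ell_rw$. By (5), $e_r(u)$ and $e_r(v)$ are within $o(r)$ of $y$ and $w$. Using (6), we obtain
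$$d(\ell_ry,\ell_rw)=d(u,v)+o(1)=|yw|/r+o(1).\qquad∎$$

Lemma 3 applies at $x=\gamma(t)$ for almost every $t\in J$. Choose the geodesics from $x$ to points of $\gamma$ to run along $\gamma$. For $y\in\bar B(x,2h)$ and $0\le s\le2h$ we get
$$|y\gamma(t+s)|^2=|xy|^2+s^2-2s|xy|\cos\angle(\sigma_y,\gamma_t^+)+o(h^2).$$
Taking $s=0,h,2h$ gives $D(y;t+h,h)=o(h^2)$. So there is $r(t)>0$ such that
$$D(y;t+h,h)\le ch^2\quad\text{for }0<h\le r(t),\ y\in\bar B(\gamma(t),2h). \tag{7}$$

Choose a geodesic $\sigma^t$ from $\gamma(t)$ to a point of $U$. Decrease $r(t)$ so that (4) holds for $\sigma^t$ when $s,h\le r(t)$.

For some $r>0$, infinitely many $t$ satisfy $r(t)\ge r$. Take two of them, $t<t'$, with $h=t'-t\le r$. Put $y=\sigma^{t'}(h)$. Then $|y\gamma(t)|\le2h$, so (4) at $t'$ and (7) at $t$ give
$$2ch^2\le D(y;t',h)\le ch^2,$$
a contradiction. ∎

### 3.3. Case (c): extendable geodesics

By the Hopf–Rinow theorem, $X$ is proper. Shrink $J$ so that $\gamma(J)$ lies in one neighborhood $V$ as in (c), with constant $\rho$.

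Let $\mathcal G$ be the space of pairs $(t,\sigma)$, where $t\in J$ and $\sigma:[0,\rho]\to X$ is a geodesic starting at $\gamma(t)$. With the uniform topology, it is locally compact by the Arzelà–Ascoli theorem. Let $W\subset\mathcal G$ be the set where (2) holds.

The set $W$ is nonempty: truncate or extend a geodesic from Lemma 2. It is also open. Indeed, by $(H_\kappa)$ and (F2), an angle is the supremum of the $\kappa$-model angles of its small subhinges, so it is lower semicontinuous.

For large $n$, let $F_n\subset\mathcal G$ be the closed set where (3) holds for all $s,h\in(0,1/n]$. These sets cover $W$. By Baire's theorem, some $F_n$ with $1/n<\rho$ contains a neighborhood of a pair $(t_0,\sigma_0)$. Put $z=\sigma_0(1/(2n))$.

For $t$ near $t_0$, extend a geodesic from $\gamma(t)$ to $z$ to a geodesic $\sigma^t$ of length $\rho$. Every subsequential limit of $\sigma^t$ as $t\to t_0$ passes through $z$, so it equals $\sigma_0$ by Lemma 1. Therefore $(t,\sigma^t)\in F_n$ for all $t$ near $t_0$. For these $t$, the law of cosines gives
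$$D(z;t,h)\ge2c\,|z\gamma(t)|\,h\qquad(0<h\le1/n).$$
So the Lipschitz function $t\mapsto|z\gamma(t)|^2$ is differentiable at no point near $t_0$. This is a contradiction, and Theorem A is proved. ∎

## 4. Proof of Theorem B

We repeatedly join pairs of points by new segments, along which the distance to every older point is affine. This averaging rule is borrowed from the construction of Ptolemy spaces by Foertsch, Lytchak and Schroeder [FLS]. The main issue is to show that taking completions creates no unwanted geodesics. For this we realize the points as random variables.

### 4.1. Construction

Embed $Y$ isometrically in a Banach space $B$, and put $\mathfrak m=|Y|^{\aleph_0}$. Let $\Lambda$ be the ordinal consisting of $\omega_1$ consecutive *blocks*, each of order type $\mathfrak m$. It has cardinality $\mathfrak m$, and each of its countable subsets is bounded.

Let $\Omega=[0,1]^\Lambda$ with the product of Lebesgue measures. We work in the Bochner space $L^1(\Omega;B)$, with distance $|fg|=\mathbb E\|f-g\|$.

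We define an increasing family of closed sets $X_\alpha$, $\alpha\le\Lambda$, together with distinguished segments called *edges*. The elements of $X_\alpha$ will depend only on the coordinates $\omega_\nu$ with $\nu<\alpha$.

- $X_0=Y$, viewed as a set of constant functions.
- At a limit ordinal $\lambda$, let $X_\lambda$ be the closure of $\bigcup_{\alpha<\lambda}X_\alpha$.
- At the beginning of each block, enumerate all pairs of distinct points of the current space by the ordinals of that block, allowing repetitions.
- At step $\alpha$, consider the pair $a,b$ assigned to $\alpha$. If it lies on an existing edge, put $X_{\alpha+1}=X_\alpha$. Otherwise define
$$e(s)=b\cdot\mathbf 1_{\{\omega_\alpha\le s\}}+a\cdot\mathbf 1_{\{\omega_\alpha>s\}},\qquad0\le s\le1 .$$
 Declare $E=e([0,1])$ an edge and put $X_{\alpha+1}=X_\alpha\cup E$.

The enumerations exist because $|X_\alpha|\le\mathfrak m$ at every stage, which follows from $\mathfrak m^{\aleph_0}=\mathfrak m$.

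Since $\omega_\alpha$ is independent of the earlier coordinates,
$$|e(s)e(t)|=|s-t|\,|ab|,\qquad |q\,e(s)|=(1-s)|qa|+s|qb|\quad(q\in X_\alpha). \tag{8}$$
Thus $E$ is a geodesic segment from $a$ to $b$. Also $|q\,e(s)|\ge\min(s,1-s)|ab|$ for $q\in X_\alpha$, so $E\cap X_\alpha=\{a,b\}$. No earlier edge contains both $a$ and $b$. Hence
$$\text{two distinct edges have at most one common point.} \tag{9}$$

Put $X=X_\Lambda$. It is closed in a Banach space, so it is complete. Every sequence in $\bigcup_{\alpha<\Lambda}X_\alpha$ lies in a single $X_\alpha$, so this union is already closed and equals $X$. Every pair of distinct points of $X$ is therefore considered at some step, and lies on an edge. In particular, $X$ is geodesic.

### 4.2. Random retractions

For $f\in L^1(\Omega;B)$, let $R_\alpha f$ be the random element of $L^1(\Omega;B)$ obtained by freezing the coordinates with index $\ge\alpha$ at a random point $\omega\in\Omega$:
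$$(R_\alpha f)(\xi)=f\big((\xi_\nu)_{\nu<\alpha},(\omega_\nu)_{\nu\ge\alpha}\big).$$
We use the same $\omega$ for all $f$ and all $\alpha$. By Fubini's theorem, $R_\alpha f$ is strongly measurable in $\omega$ and well defined almost surely. Each assertion below concerns finitely many fixed points and ordinals, so no uncountable unions of null sets occur.

**Lemma 4.**

1. *$\mathbb E|R_\alpha f\,R_\alpha g|=|fg|$, and $\mathbb E|f\,R_\alpha f|\le2\operatorname{dist}(f,X_\alpha)$.*
2. *Three points on an edge created at a step $\nu\ge\alpha$ almost surely have at most two distinct images under $R_\alpha$.*
3. *If $f\in X$, then $R_\alpha f\in X_\alpha$ almost surely.*

*Proof.* The identity in 1 is Fubini's theorem. If $g\in X_\alpha$, then $R_\alpha g=g$, so
$$\mathbb E|f\,R_\alpha f|\le|fg|+\mathbb E|R_\alpha g\,R_\alpha f|=2|fg| .$$

For 2, let the edge have endpoints $a,b$. The coordinate $\omega_\nu$ is frozen. Hence $R_\alpha e(s)$ equals $R_\alpha b$ if $\omega_\nu\le s$, and $R_\alpha a$ otherwise.

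We prove 3 for $f\in X_\beta$ by induction on $\beta$. It is clear for $\beta\le\alpha$, and the formula for $R_\alpha e(s)$ handles successor steps. If $g$ has the required property, then $\mathbb E\operatorname{dist}(R_\alpha f,X_\alpha)\le|fg|$ by 1. Since $X_\alpha$ is closed, the property passes to closures. This handles limit steps. ∎

### 4.3. There are no other geodesics

**Proposition 5.** *For every $\alpha\le\Lambda$, each straight triple in $X_\alpha$ lies on an edge created before step $\alpha$.*

*Proof.* We use transfinite induction. There are no straight triples in $X_0$.

*Successor step.* Suppose the edge $E$ from $a$ to $b$ is added at step $\alpha$. No earlier edge contains both $a$ and $b$, so the induction hypothesis gives
$$\big||qa|-|qb|\big|<|ab|<|qa|+|qb|\qquad\text{for }q\in X_\alpha\setminus\{a,b\}. \tag{10}$$
Let $T\subset X_{\alpha+1}$ be a straight triple contained in neither $X_\alpha$ nor $E$. There are two cases.

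Suppose first that $T=\{e(s),e(t),q\}$, with $s<t$ and $q\in X_\alpha\setminus\{a,b\}$. By (8) and (10),
$$\big||q\,e(s)|-|q\,e(t)|\big|=(t-s)\big||qa|-|qb|\big|<|e(s)e(t)|$$
and
$$|q\,e(s)|+|q\,e(t)|\ge(1-s)|qa|+t|qb|\ge(t-s)(|qa|+|qb|)>|e(s)e(t)| .$$
So $T$ is not straight, a contradiction.

Otherwise $T=\{e(s),u,v\}$, with $0<s<1$ and $u,v\in X_\alpha\setminus\{a,b\}$. One of the three functions
$$|uw|+|wv|-|uv|,\qquad|uv|+|vw|-|uw|,\qquad|uv|+|uw|-|vw|$$
of $w$ vanishes at $e(s)$. It is nonnegative, and it is affine along $E$ by (8). So it vanishes at both $a$ and $b$. Thus $\{u,v,a\}$ and $\{u,v,b\}$ are straight, and each lies on an earlier edge. By (9) these two edges coincide. An earlier edge then contains $a$ and $b$, a contradiction.

*Limit step.* Let $\lambda$ be a limit ordinal. Let $p,q,r\in X_\lambda$ be distinct, with $|pq|+|qr|=|pr|$. We show that all three lie in some $X_\alpha$ with $\alpha<\lambda$.

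For $\beta<\lambda$ put $T_\beta=(R_\beta p,R_\beta q,R_\beta r)$. Almost surely this triple lies in $X_\beta$. Its excess
$$|R_\beta p\,R_\beta q|+|R_\beta q\,R_\beta r|-|R_\beta p\,R_\beta r|$$
is nonnegative and has mean zero, so it vanishes almost surely. Lemma 4 also gives
$$\mathbb E|p\,R_\beta p|\le2\operatorname{dist}(p,X_\beta)\longrightarrow0\qquad(\beta\uparrow\lambda), \tag{11}$$
and likewise for $q$ and $r$. So we can fix $\alpha<\lambda$ for which the event
$$G=\{\text{the three points of }T_\alpha\text{ are distinct}\}$$
has positive probability.

Fix $\beta$ with $\alpha<\beta<\lambda$. We claim that **almost surely on $G$, the triple $T_\beta$ lies in $X_\alpha$.**

Condition on the coordinates $\omega_\nu$ with $\nu\ge\beta$. This fixes $T_\beta$. The triple $T_\alpha$ is obtained by applying $R_\alpha$ to this fixed triple, which uses only the independent coordinates with $\alpha\le\nu<\beta$.

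Suppose $T_\beta$ does not lie in $X_\alpha$. If two of its points coincide, then $G$ has conditional probability zero. Otherwise $T_\beta$ is straight, so by induction it lies on an edge. This edge is not contained in $X_\alpha$, so it was created at a step $\ge\alpha$. By part 2 of Lemma 4, $G$ again has conditional probability zero. The claim follows from Fubini's theorem.

The claim implies
$$\mathbb P(G)\cdot\operatorname{dist}(p,X_\alpha)\le\mathbb E|p\,R_\beta p| .$$
The left side does not depend on $\beta$, so it is zero by (11). Thus $p\in X_\alpha$, and likewise $q,r\in X_\alpha$. The induction hypothesis for $\alpha$ finishes the proof. ∎

Now consider any geodesic from $u$ to $v$ in $X$. Each of its interior points forms a straight triple with $u$ and $v$. By Proposition 5 and (9), it lies on the unique edge containing $u$ and $v$. So **every geodesic is a subsegment of an edge**, and $X$ is uniquely geodesic.

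### 4.4. Angles

Let $(\sigma,\tau)$ be a hinge at $x$. If both sides lie on one edge, they are nested or opposite, and the angle is $0$ or $\pi$ respectively.

Otherwise, say $\sigma$ lies on the later of the two edges. Let that edge be created at step $\alpha$, with endpoints $a,b$ and length $L$. Then $\tau$ lies in $X_\alpha$, so $x\in\{a,b\}$. By the symmetry of (8), we may assume $x=a$. Since $|\tau(t)\,b|\ge L-t$, formula (8) gives
$$|\sigma(s)\tau(t)|=\Big(1-\frac sL\Big)t+\frac sL\,|\tau(t)\,b|\ \ge\ s+t-\frac{2st}L .$$
Therefore
$$0\le1+\cos\tilde\angle(x;\sigma(s),\tau(t))=\frac{(s+t)^2-|\sigma(s)\tau(t)|^2}{2st}\le\frac{2(s+t)}L .$$
The right side tends to $0$ as $s,t\to0$, whatever their ratio. So the angle exists and equals $\pi$. This proves property 1. It also proves $(H_\kappa)$ for all $\kappa$, because nested hinges have model angle $0$ and no model angle exceeds $\pi$.

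For property 2, fix $x\in X$ and three distinct points of $Y$. They do not form a straight triple, so the three edges joining them in pairs are distinct. By (9), no point lies on all three edges. Choose one of them, $E$, that misses $x$. By (9) again, the edges joining $x$ to different points of $E$ are distinct. They give infinitely many geodesics from $x$ with pairwise angles $\pi$.

Finally, take the points at distance $s$ from $x$ on three of these geodesics. By (F2), the left side of (1) tends to $3\pi$ as $s\to0$, for every $\kappa$. So (1) fails in every neighborhood of $x$. Theorem B is proved. ∎

**Remark.** The space $X$ is not separable. It has uncountably many edges, and the midpoint of an edge of length $L$ is at distance at least $L/2$ from all earlier points. Theorems A and B answer the question of [KLP] in both of its stated forms. They do not decide whether a separable or compact counterexample exists outside the classes of Theorem A.
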